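\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Om}{\Omega}\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}\newcommand{\Lm}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\EP}{\mathcal E{\rm P}}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\HD}{HD}\DeclareMathOperator{\BD}{BD}
\DeclareMathOperator{\var}{var}\DeclareMathOperator{\dist}{dist}

\title[Random Multimodal Maps of an Interval]{Random Multimodal Maps of an Interval with Arbitrary Critical Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

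\begin{document}
\begin{abstract}
We study random compositions of piecewise monotone maps of an interval, driven by an arbitrary ergodic automorphism. The maps may have critical points, discontinuities and holes. Both maps with non-positive Schwarzian derivative and $C^2$ maps with non-flat critical points are allowed. Nothing is assumed about critical orbits, expansion or transitivity. Let $b_T$ be the parameter at which the expected pressure of $-t\log|T'|$ ceases to be positive. We prove the following.
\begin{enumerate}
\item The points with positive upper Lyapunov exponent almost surely form a set of Hausdorff dimension $b_T$.
\item If the escape rate is positive, the entire non-escaping set has Hausdorff and box dimension $b_T<1$. If also $b_T>0$, it carries an invariant measure of full dimension.
\item For every $t\in(0,b_T)$ there are finitely many ergodic equilibrium states, and at least one. Each has quenched exponential decay of correlations over a finite extension of the base.
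\item If the system is covering, the equilibrium state is unique and is absolutely continuous with respect to a random conformal measure, which is unique among those realizing the pressure.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the geometric thermodynamic formalism of random maps with critical points. A random map of the interval $I=(0,1)$ consists of
\begin{itemize}
\item a Lebesgue probability space $(\Om,m)$ with an ergodic automorphism $\theta$,
\item for each $\om\in\Om$, a piecewise monotone map $T_\om$ from a finite union of subintervals of $I$ into $I$.
\end{itemize}
One studies the compositions
$$
T_\om^n:=T_{\theta^{n-1}\om}\circ\dots\circ T_\om,
$$
the set $\cJ_\om$ on which all of them are defined, and the skew product $T(\om,x)=(\theta\om,T_\om x)$. The geometry of $\cJ_\om$ is governed by the weights $|T_\om'|^{-t}$.

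For random expanding maps the theory is developed in \cite{MSU}. Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGV1,AFGV2,AFGV3} treat interval maps with discontinuities and holes, for weights of bounded variation. They obtain Bowen's formula under expansion on average and distortion hypotheses. Non-uniformly expanding maps with smooth potentials are treated in \cite{SSV}. None of this applies to $|T'_\om|^{-t}$ at a critical point, where the weight is infinite.

For a single map, critical points are well understood through inducing; see Iommi and Todd \cite{IT}, Przytycki and Rivera-Letelier \cite{PRL}, and Dobbs and Todd \cite{DT}. For random maps with critical points, absolutely continuous invariant measures have been studied under expansion hypotheses, for example in \cite{BBM}. The work closest to ours is that of Atnip and Urba\'nski \cite{AU}. They construct conformal and invariant measures and prove Bowen's formula for \emph{critically finite} random maps, in which every branch is onto and all critical orbits fall on one repelling fixed point common to all the maps. This excludes, for instance, logistic maps with a random parameter below $4$.

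We remove all assumptions on the critical orbits. Our standing hypotheses, (M1)--(M3) in Section~\ref{setting}, concern only the number and the smoothness of the branches. Write $h_\mu$ for the fiber entropy and $\chi_\mu$ for the Lyapunov exponent of an invariant probability measure $\mu$ with marginal $m$. The \emph{expected pressure} and \emph{Bowen's parameter} are
$$
\EP(t):=\sup\{h_\mu-t\chi_\mu:\mu\text{ ergodic},\ \chi_\mu\ge0\},\quad
b_T:=\inf\{t\ge0:\EP(t)\le0\}.
$$
The condition $\chi_\mu\ge0$ discards random sinks. An \emph{equilibrium state} is an ergodic measure attaining the supremum. Since $\cJ_\om$ may contain whole basins of attraction, we also consider
$$
\cJ_\om^+:=\Big\{x\in\cJ_\om:\limsup_{n\to\infty}\tfrac1n\log|(T_\om^n)'(x)|>0\Big\}.
$$
We say that $T$ is \emph{exponentially shrinking} if, for some $c>0$ and a.e.\ $\om$, the longest component of the domain of $T_\om^n$ has length $O(e^{-cn})$. It has \emph{positive escape rate} if the total length of this domain is $O(e^{-cn})$.

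\begin{theorem}\label{A}
Let $T$ be a random multimodal map.
\begin{enumerate}
\item $\HD(\cJ_\om^+)=b_T$ for $m$--a.e.\ $\om$.
\item If $T$ is exponentially shrinking, then $\HD(\cJ_\om)=\BD(\cJ_\om)=b_T$ for $m$--a.e.\ $\om$. If the escape rate is positive, then moreover $b_T<1$.
\item Let $b_T>0$. An ergodic measure with $h_\mu=b_T\chi_\mu>0$ exists if and only if $\liminf_{t\uparrow b_T}\EP(t)/(b_T-t)>0$. This holds whenever $T$ is exponentially shrinking. The fibers of such a measure have Hausdorff dimension $b_T$.
\end{enumerate}
\end{theorem}

Behind this formula is a description of the whole range of positive pressure.

\begin{theorem}\label{B}
Let $T$ be a random multimodal map and let $0<t<b_T$.
\begin{enumerate}
\item $\EP(t)=\lim_{n\to\infty}\frac1n\log\int|(T_\om^n)'|^{1-t}\,dx$ for $m$--a.e.\ $\om$, the integral being taken over the domain of $T_\om^n$.
\item The set of equilibrium states is finite and non-empty.
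\item For each equilibrium state $\mu$ there are an ergodic $k$--to--one extension $(\hat\Om,\hat\theta)$ of the base, $k<\infty$, and an invariant random probability measure $(\mu_{\hat\om})$ such that $\mu_\om$ is the average of the $\mu_{\hat\om}$ over the $k$ points $\hat\om$ above $\om$. There is $\gamma>0$ such that for a.e.\ $\hat\om$, all $n\ge0$, and all $\phi,\psi$ of bounded variation,
$$
\big|\mu_{\hat\om}(\phi\cdot\psi\circ T_\om^n)-\mu_{\hat\om}(\phi)\,\mu_{\hat\theta^n\hat\om}(\psi)\big|
\le C_{\hat\om}\,e^{-\gamma n}\|\phi\|_{BV}\|\psi\|_{BV}.
$$
\end{enumerate}
\end{theorem}

The finite extension is the random analogue of a period. It is needed even for expanding maps \cite{Buz}.

A \emph{$t$--conformal measure} is a measurable family of non-zero finite atomless measures $\nu_\om$ on $\cJ_\om$ such that
$$
\nu_{\theta\om}(T_\om B)=\lm_\om\int_B|T_\om'|^t\,d\nu_\om
$$
for every Borel subset $B$ of the domain of a branch, where $\log\lm\in L^1(m)$. Its \emph{exponent} is $\int\log\lm\,dm$. We call $T$ \emph{covering} if for a.e.\ $\om$ and every open interval $U$ meeting $\cJ_\om^+$, the set $T_\om^n(I)\setminus T_\om^n(U)$ is finite for some $n$.

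\begin{theorem}\label{C}
Let $T$ be covering and let $0<t<b_T$. Then there is exactly one equilibrium state $\mu_t$, and Theorem~\ref{B}(3) holds with $k=1$. Up to normalization of the fibers, there is exactly one $t$--conformal measure $\nu_t$ of exponent $\EP(t)$, and $\mu_t\ll\nu_t$. If each $T_\om$ is onto up to a finite set, then $\nu_t$ can be normalized to a random probability measure and is equivalent to $\mu_t$.
\end{theorem}

Unlike \cite{AU}, we make no assertion for $t>b_T$, and at $t=b_T$ we prove only Theorem~\ref{A}(3).

The proofs rest on one observation. The Perron--Frobenius operator with weight $|T'|^{-t}$ sends the $t$-th power of a density to the sum, over branches, of the $t$-th powers of its push-forwards. We measure $\rho^t$ by $(\int\rho)^t$. In this measurement a single branch costs nothing, however often and however closely it passes by critical points. Moreover, a very short interval meets only two branches of $T^n_\om$. This gives a Banach space, independent of the dynamics, on which the essential growth rate of the operators is at most zero. The multiplicative ergodic theorem then applies whenever the pressure is positive.

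Several ingredients come from earlier work. Atomic decompositions were applied to transfer operators by Arbieto and Smania \cite{AS}. The concavity property of densities under negative Schwarzian derivative is used by Misiurewicz \cite{Mis} and Keller \cite{Kel}. Section~\ref{lyap} adapts ideas of Hofbauer and Raith \cite{Hof,HR}, and Lemma~\ref{jensen} is a version of Ledrappier's argument \cite{Led}. Proposition~\ref{full} is a random version of the limiting argument of Dobbs and Todd \cite{DT}.

\section{Preliminaries on Random Measures}

We write $\om_n:=\theta^n\om$. For a positive function $\lm$ we put $\lm_\om^n:=\lm_{\om_0}\cdots\lm_{\om_{n-1}}$ and $\lm_\om^{-n}:=1/\lm_\om^n$. Statements involving $\om$ are meant almost surely, and $C_\om$ denotes finite constants which may change from line to line. A limit \emph{along} a set $\Om_0\subset\Om$ is a limit over those $n\to\infty$ for which $\om_n\in\Om_0$.

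A random measure is a measurable family $(\mu_\om)$ of finite Borel measures. We identify it with the corresponding measure on the product space. Random probability measures on a compact metric space form a sequentially compact set in the narrow topology. In this topology $\mu\mapsto\int\Theta\,d\mu$ is lower semicontinuous if $\Theta\ge0$ is measurable and lower semicontinuous on fibers; see \cite{Cra}. The families of subspaces and cones used below have measurable graphs, so they are random closed sets because $m$ is complete.

An \emph{extension} of the base is an ergodic automorphism of a Lebesgue space having $(\Om,\theta,m)$ as a factor. When we pass to an extension, all objects are lifted and the notation is kept. Two extensions have a common one, namely an ergodic component of their relative product over $\Om$.

\begin{lemma}\label{erg}
{\rm(a)} Let $S$ preserve a probability measure, and let $u$ be finite and measurable. If $u\circ S-u$ is bounded above, or below, by an integrable function, then it is integrable, its integral over each invariant set is zero, and $u\circ S^n=o(n)$ a.e.

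{\rm(b)} Let $\phi\in L^1(m)$ have mean zero and let $m(\Om_0)>0$. For a.e.\ $\om\in\Om_0$ there are infinitely many $n$ with $\om_n\in\Om_0$ and $|\sum_{j<n}\phi(\om_j)|<1$.

{\rm(c)} If $\beta\ge0$ is measurable and $\beta(\om_n)\to0$ along $\Om_0$ for a.e.\ $\om$, then $\beta=0$ a.e.\ on $\Om_0$.
\end{lemma}

\begin{proof}
In (a), the quotients $(u\circ S^n-u)/n$ are Birkhoff averages and tend to zero in measure, so Birkhoff's theorem applies. Item (b) is Atkinson's theorem \cite{Atk}. Item (c) follows from Poincar\'e recurrence.
\end{proof}

\begin{lemma}\label{ray}
Let $B_\om:V_\om\to V_{\theta\om}$ be a measurable family of isomorphisms of finite-dimensional normed spaces. Let $K_\om\ne\{0\}$ be a measurable family of closed cones with $B_\om K_\om\subset K_{\theta\om}$. After extending the base, there are measurable unit vectors $v_\om\in K_\om$ and numbers $\lm_\om>0$ with $B_\om v_\om=\lm_\om v_{\theta\om}$.
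\end{lemma}

\begin{proof}
The map $(\om,v)\mapsto(\theta\om,B_\om v/\|B_\om v\|)$ is invertible on the bundle of unit spheres, and the cones define a forward invariant random compact set. By the random Krylov--Bogolyubov theorem \cite{Arn,Cra}, this set carries an invariant measure with marginal $m$. An ergodic component of it is the required extension.
\end{proof}

\section{Basics of Random Multimodal Maps of an Interval}

\subsection{The Setting}\label{setting}
Fix $N\in\mathbb N$ and $A\ge1$. We call $T$ a \emph{random multimodal map} if the following hold.
\begin{enumerate}
\item[(M1)] $T_\om$ maps a union of at most $N$ disjoint open intervals $\Delta\subset I$ into $I$. The endpoints of these intervals and the map $(\om,x)\mapsto T_\om(x)$ are measurable.
\item[(M2)] Each branch $T_\om|_\Delta$ has the form $\sigma\circ\tau$. Here $\tau$ is a $C^2$ diffeomorphism with $|\tau''|\le A|\tau'|$, and $\sigma$ is a $C^3$ diffeomorphism of the open interval $\tau(\Delta)$ onto its image, with Schwarzian derivative $S\sigma\le0$.
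\item[(M3)] $|T_\om'|\le A$.
\end{enumerate}
Critical points are thus among the endpoints of the intervals $\Delta$. Leaving endpoints out of the domain changes $\cJ_\om$ by a countable set.

The components of the domain of $T_\om^n$ are called \emph{$n$--cylinders}. Their collection is denoted by $\cZ_n(\om)$, and $Z_n(\om,x)$ is the one containing $x$. We put $\cJ:=\bigcup_\om\{\om\}\times\cJ_\om$.

\subsection{Examples}
(1) The logistic maps $T_\om(x)=a(\om)x(1-x)$, with any bounded measurable $a>0$, satisfy (M1)--(M3). Points mapped outside $I$ form a hole.

(2) Let $f$ be a $C^2$ map on $[0,1]$ with non-flat critical points. This means that $f=f(c)\pm|\tau|^\ell$ on each side of each critical point $c$, with $\ell>1$ and a local $C^2$ diffeomorphism $\tau$. We may take $T_\om=f+\xi(\om)$, with any measurable $\xi$, either reduced mod $1$ or restricted to the points staying in $I$.

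(3) The critically finite maps of \cite{AU} satisfy (M1)--(M3). It is shown there that their cylinders shrink to points, so they are covering. It is also shown there that $\cJ_\om$ carries a measure of full dimension with positive exponent. By Theorem~\ref{A}(1), our $b_T$ is therefore the parameter of \cite{AU}.

(4) Let $T_\om(x)=x^2+c(\om)$ on $(-3,3)$, where the $c(\om_n)$ are independent and uniformly distributed in $[-3,-1]$. The individual maps display attracting, neutral and infinitely renormalizable behavior. For $x\in[-3,3]$, the interval $x^2+[-3,-1]$ is not contained in the Cantor set of points with bounded orbit under $x^2-3$. So some finite word of parameters sends $x$ outside $[-3,3]$. By continuity and compactness, there are $k$ and $\ep>0$ such that every point escapes within $k$ steps with probability at least $\ep$. Independence, Fubini's theorem and the Borel--Cantelli lemma give a positive escape rate. Hence Theorem~\ref{A}(2) applies.

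\subsection{Distortion Properties}
A \emph{density} is a positive, continuous, integrable function $\rho$ on an open interval $J$. It is \emph{$v$--regular} if
$$
\rho=w\,u^{-2},\qquad u>0\text{ concave},\qquad \var\log w\le v,
$$
and \emph{regular} if it is $1$--regular. \emph{Cutting} $\rho$ means restricting it to the components of the complement of a finite set. Restriction preserves $v$--regularity, and a regular density can be cut into two $\frac12$--regular ones. The image of $\rho$ under a diffeomorphism $f$ is $f_*\rho:=(\rho/|f'|)\circ f^{-1}$. It has the same integral as $\rho$.

\begin{lemma}\label{reg}
Let $\rho$ be regular on $J\subset I$.
\begin{enumerate}
\item[(a)] If $x$ lies between $x_1$ and $x_2$, then $\rho(x)\le e\max\{\rho(x_1),\rho(x_2)\}$.
\item[(b)] The set $\{\rho>y\}$ is covered by two intervals of length at most $ey^{-1}\int\rho$.
\item[(c)] On $J^\delta:=\{x\in J:\dist(x,\partial J)>\delta\}$ we have $\rho\le e(|J|/\delta)^2\inf_J\rho$ and $\var\log\rho\le1+4\log(1/\delta)$.
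\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from concavity of $u$ and from $\sup w\le e\inf w$. The set $\{u^{-2}\sup w>y\}$ consists of at most two intervals, and $\rho>y/e$ on it. This gives (b). Item (c) holds because $u$ is unimodal and $u\ge(\delta/|J|)\sup u$ on $J^\delta$.
\end{proof}

\begin{lemma}\label{push}
Put $A_1:=3Ae^A$. If $f$ is a branch of $T_\om$ defined on $J$, and $\rho$ is $v$--regular on $J$, then $f_*\rho$ is $(v+A_1|J|)$--regular.
\end{lemma}

\begin{proof}
Write $f=\sigma\circ\tau$, $\rho=wu^{-2}$ and $J=(a,b)$. We may assume $\tau'>0$. Choose $c\in[a,b]$ such that $u$ is non-decreasing on $(a,c)$ and non-increasing on $(c,b)$. On $(a,c)$ put
$$
U(x):=u(a+)\tau'(a+)+\int_a^xu'\tau'=u(x)\tau'(x)-\int_a^xu\tau''.
$$
Then $U/u\ge\inf\tau'$. Concavity gives $(x-a)u'(x)\le u(x)$, so almost everywhere
$$
|(U/u)'(x)|=\frac{u'(x)}{u(x)^2}\Big|\int_a^xu\tau''\Big|\le\sup|\tau''|\le Ae^A\inf\tau'.
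$$
Thus $\log(U/u)$ is $Ae^A$--Lipschitz. Define $U$ on $(c,b)$ symmetrically, starting from $b$, and multiply it there by the constant which makes $U$ continuous at $c$. The derivative of $U\circ\tau^{-1}$ equals $u'\circ\tau^{-1}\ge0$ to the left of $\tau(c)$, and a positive multiple of $u'\circ\tau^{-1}\le0$ to the right. So $U\circ\tau^{-1}$ is concave. The identity
$$
(\tau_*\rho)\circ\tau=\frac{w\,(U/u)^2}{\tau'}\,U^{-2}
$$
shows that $\tau_*\rho$ is $(v+A_1|J|)$--regular.

It remains to see that $\sigma$ does not increase the regularity constant. With $g=\sigma^{-1}$, we need $\tilde u:=(u\circ g)|g'|^{-1/2}$ to be concave for every positive concave $u$. If $u$ is affine, then $\tilde u''=-\frac12(Sg)\tilde u\le0$. In general $u$ is an infimum of positive affine functions.
\end{proof}

\begin{lemma}\label{cut}
Put $M:=2N\lceil2A_1\rceil$. Let $\delta_n(\om)>0$ be the least of $(2nA_1A^n)^{-1}$ and the lengths of the $n$--cylinders. If $\rho$ is regular on $J\subset I$, then its restriction to the domain of $T_\om^n$ can be cut into at most $M^n$ pieces with regular images under $T_\om^n$. If $|J|\le\delta_n(\om)$, four pieces suffice.
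\end{lemma}

\begin{proof}
For $n=1$, cut into $\frac12$--regular pieces of length at most $1/(2A_1)$, each within one branch, and apply Lemma~\ref{push}. Then iterate. If $|J|\le\delta_n(\om)$, then $J$ meets at most two $n$--cylinders. Cut each part into two $\frac12$--regular pieces. During $n$ iterates the regularity constant grows by at most $nA_1A^n|J|\le\frac12$.
\end{proof}

\subsection{Invariant Measures and Lyapunov Exponents}\label{lyap}
An \emph{invariant measure} is a $T$--invariant random probability measure $\mu$ on $\cJ$. We put
$$
\chi_\mu:=\int\log|T'|\,d\mu,\qquad h_\mu:=\lim_{n\to\infty}\frac1n\int H_{\mu_\om}(\cZ_n(\om))\,dm.
$$
The number $h_\mu$ is the usual fiber entropy, since $k$ additional cut points divide each $n$--cylinder into at most $kn+1$ pieces. It is the average of the entropies of the ergodic components. By the random Shannon--McMillan--Breiman theorem, $-\frac1n\log\mu_\om(Z_n(\om,x))$ converges a.e.\ to an invariant function with integral $h_\mu$. For these facts see \cite{Bog,KL}.

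Let $p(\om,x)$ be the conditional $\mu_\om$--probability of $x$ given $T_\om x$, and let $p^{(n)}:=\prod_{j<n}p\circ T^j$. The operators
$$
\cP_\om^n\phi(y):=\sum_{T_\om^nx=y}p^{(n)}(\om,x)\phi(x)
$$
satisfy $\mu_\om(\phi\cdot\psi\circ T^n_\om)=\mu_{\om_n}(\psi\,\cP_\om^n\phi)$.

Points of the natural extension of $(T,\mu)$ are written $\tilde x=(\om,(x_n)_{n\in\mathbb Z})$, and $\tilde T$ is the shift. Let $g_n$ be the inverse branch of $T^n_{\om_{-n}}$ sending $x_0$ to $x_{-n}$. Let $D(\tilde x)$ be the intersection of the closures of the domains of the $g_n$, and put $r(\tilde x):=\dist(x_0,\partial D(\tilde x))$. The interval $D(\tilde x)$ is determined by $\om$ and the past itinerary. If $x_0\in\Delta$ and the branch is extended continuously to $\overline\Delta$, then
\begin{equation}\label{D}
D(\tilde T\tilde x)=T_\om\big(D(\tilde x)\cap\overline\Delta\big),\qquad
r(\tilde T\tilde x)\le A\min\{r(\tilde x),\dist(x_0,\partial\Delta)\}.
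\end{equation}
Finally, let $G_{n,\delta}(\om)$ be the set of those $x$ for which the inverse branch $g$ of $T^n_\om$ at $x$ is defined on $B(T_\om^nx,\delta)$ and satisfies $\sup|g'|\le44\inf|g'|$ there.

\begin{proposition}\label{pos}
Let $\mu$ be ergodic with $h_\mu>0$.
\begin{enumerate}
\item[(a)] The $\mu_\om$ are atomless, $|Z_n(\om,x)|\to0$ a.e., and $h_\mu=-\int\log p\,d\mu$.
\item[(b)] Almost everywhere, $r>0$ and $\liminf\frac1n\log|Z_n(\om,x)|\ge-\chi_\mu$.
\item[(c)] $h_\mu\le\chi_\mu$. If $0<s<h_\mu/\chi_\mu$, there are increasing sets $K^l\subset\cJ$ with $\mu(K^l)\to1$ and constants $C_l$ such that $\mu_\om(J\cap K^l_\om)\le C_l|J|^s$ for all intervals $J$.
\item[(d)] There are measurable functions $\gamma_\delta$ on $\Om$, increasing to $1$ as $\delta\downarrow0$, such that $\mu_\om(G_{n,\delta}(\om))\ge\gamma_\delta(\om_n)$ for all $n$.
\end{enumerate}
\end{proposition}

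\begin{proof}
(a) By the Shannon--McMillan--Breiman theorem, each interval $\bigcap_nZ_n(\om,x)$ is $\mu_\om$--null. Only countably many of them are non-degenerate. Hence the cylinders generate on almost every fiber, and the last assertion is Rokhlin's formula.

(b) By \eqref{D} the set $\{r=0\}$ is forward invariant. Suppose it has full measure. Then $\om$ and the past itinerary determine $x_0$ up to two choices. But $nh_\mu$ is the conditional entropy of the next $n$ symbols given these data. So $nh_\mu\le\log2$ for all $n$, a contradiction. Thus $r>0$ a.e. By \eqref{D} and Lemma~\ref{erg}(a),
$$
|T_\om^nZ_n(\om,x_0)|\ge r(\tilde T^n\tilde x)=e^{-o(n)}.
$$
Put $\phi_k(\om,x):=\log\max\{1/k,\sup_{Z_k(\om,x)}|T_\om'|\}$. On $Z_n(\om,x)$ we have $|(T_\om^n)'|\le A^k\exp\sum_{j<n-k}\phi_k(T^j(\om,x))$. So the lower limit in (b) is at least $-\int\phi_k\,d\mu$. By (a), $\phi_k$ decreases a.e.\ to $\log|T'|$. This proves (b), and shows that $\chi_\mu\ge0$.

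(c) Take $0<h'<h_\mu$ and $\chi'>\chi_\mu$. Let $K^l$ be the set on which
$$
\mu_\om(Z_n(\om,x))\le le^{-nh'}\quad\text{and}\quad|Z_n(\om,x)|\ge l^{-1}e^{-n\chi'}\quad\text{for all }n.
$$
An interval of length at most $l^{-1}e^{-n\chi'}$ meets at most two of the $n$--cylinders which meet $K^l_\om$. This gives the estimate with $s=h'/\chi'$. A non-zero measure can satisfy it only if $s\le1$, whence $h_\mu\le\chi_\mu$.

(d) Write $h=h_\mu$. The set $\{p^{(n)}\le e^{-2nh/3}\}$ meets each $n$--cylinder in $\mu_\om$--measure at most $e^{-2nh/3}$. At most $e^{nh/3}$ cylinders are longer than $e^{-nh/3}$. Birkhoff's theorem for $\tilde T^{-1}$ and the Borel--Cantelli lemma therefore give $|Z_n(\om_{-n},x_{-n})|\le e^{-nh/3}$ for all large $n$, almost surely.

By dominated convergence, for all small $\delta<r(\tilde x)/2$ we get
$$
A_1\sum_{n\ge1}|g_n(B(x_0,2\delta))|\le1.
$$
By Lemma~\ref{push}, applied to the constant density, every $|g_n'|$ is then regular on $B(x_0,2\delta)$. By Lemma~\ref{reg}(c), its distortion on $B(x_0,\delta)$ is at most $16e<44$. Take for $\gamma_\delta(\om)$ the conditional probability, given $\om$, that all $g_n$ are defined and have distortion at most $44$ on $B(x_0,\delta)$.
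\end{proof}

It follows that
\begin{equation}\label{b}
b_T=\sup\{h_\mu/\chi_\mu:\mu\text{ ergodic},\ h_\mu>0\}\le1,
\end{equation}
where the supremum of the empty set is taken to be $0$.

\section{Perron--Frobenius Operators}

Fix $t\in(0,1)$ and put
$$
\cL_\om\phi(y):=\sum_{T_\om x=y}\phi(x)|T_\om'(x)|^{-t},\qquad\cL_\om^n:=\cL_{\om_{n-1}}\cdots\cL_\om.
$$
These operators are bounded on $L^1(dx)$, and $\int\cL_\om^n\one\,dx=\int|(T^n_\om)'|^{1-t}dx$. If a density $\rho$ lives within one $n$--cylinder, then
\begin{equation}\label{key}
\cL_\om^n(\rho^t)=\big((T_\om^n)_*\rho\big)^t.
\end{equation}

\subsection{The Banach Space}
An \emph{atom} is a function $a=\rho^t$, extended by zero, where $\rho$ is a regular density on a subinterval of $I$. Its \emph{weight} is $[a]:=(\int\rho)^t$, so that $\|a\|_{L^1}\le[a]$. A \emph{representation} of $\phi\in L^1(dx)$ is a series $\phi=\sum c_ia_i$ with real $c_i$, atoms $a_i$, and $\sum|c_i|[a_i]<\infty$. Let $\cB$ be the space of functions having a representation, with the norm
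$$
\|\phi\|:=\inf\sum|c_i|[a_i].
$$
It is a quotient of an $\ell^1$ space, hence a Banach space. We put $\|\phi\|_{BV}:=\sup|\phi|+\var\phi$.

\begin{lemma}\label{BV}
We have $\|\phi\psi\|\le\|\phi\|_{BV}\|\psi\|$. The unit ball of $BV$ is relatively compact in $\cB$. Step functions are dense in $\cB$, and $\cB$ is separable.
\end{lemma}

\begin{proof}
For an atom $a$, the curve $[0,1]\ni y\mapsto a\one_{(y,1)}\in\cB$ is continuous and bounded by $[a]$. Also
\begin{equation}\label{boch}
\phi a=\phi(0+)a+\int a\one_{(y,1)}\,d\phi(y)
\end{equation}
as a Bochner integral. This gives the inequality. For $a=\one$, it places the unit ball of $BV$ in the closed absolutely convex hull of a compact curve of step functions. Every atom is a limit of its restrictions to the intervals $J^\delta$, and these have bounded variation.
\end{proof}

The next proposition is the basic estimate of the paper.

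\begin{proposition}\label{qc}
We have $\|\cL_\om\|\le M$, and $\om\mapsto\cL_\om\phi\in\cB$ is measurable for each $\phi\in\cB$. For every $n$, the image of the unit ball under $\cL_\om^n$ lies within distance $8$ of a compact set.
\end{proposition}

\begin{proof}
The norm bound follows from \eqref{key} and Lemma~\ref{cut}. The map $\om\mapsto\cL_\om\phi$ is measurable into $L^1$. By the Lusin--Souslin theorem the injection $\cB\to L^1$ sends Borel sets to Borel sets, so the map is measurable into $\cB$.

Let $a$ be an atom of weight one on $J$, and let $\delta=\delta_n(\om)$. Write $a=a\one_{J^\delta}+a'$. By Lemma~\ref{reg}(c), the first term lies in a bounded subset of $BV$ depending only on $\delta$. This set is relatively compact in $\cB$. The term $a'$ is a sum of two atoms, of weight at most one, on intervals of length at most $\delta$. So $\|\cL_\om^na'\|\le8$ by Lemma~\ref{cut}. The unit ball is the closed absolutely convex hull of the atoms of weight one, and the claim follows.
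\end{proof}

\subsection{The Leading Oseledets Space}
By Kingman's theorem,
$$
\Lm=\Lm(t):=\lim_{n\to\infty}\tfrac1n\log\|\cL_\om^n\|
$$
exists and is constant a.e. \emph{Assume in this subsection that $\Lm>0$.}

We use the multiplicative ergodic theorem of Gonz\'alez-Tokman and Quas \cite[Theorem~2.10]{GQ}. It applies to a strongly measurable cocycle on a separable Banach space, over an ergodic automorphism of a Lebesgue space, if $\log^+\|\cL_\om\|$ is integrable and $\Lm$ exceeds the exponential growth rate of the measure of non-compactness of $\cL^n_\om$. By Proposition~\ref{qc}, that rate is at most $0$.

The theorem gives a measurable splitting $\cB=E_\om\oplus F_\om$ into closed subspaces, with
$$
1\le d:=\dim E_\om<\infty,\qquad\cL_\om E_\om=E_{\theta\om},\qquad\cL_\om F_\om\subset F_{\theta\om}.
$$
Non-zero vectors of $E_\om$ grow at rate $\Lm$. Vectors of $F_\om$ grow at rates bounded by a constant smaller than $\Lm$. The projection $\Pi_\om$ onto $E_\om$ along $F_\om$ has tempered norm. By the uniform boundedness principle, there is $\alpha\in(0,\Lm)$ such that
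\begin{equation}\label{gap}
\|\cL_\om^n(1-\Pi_\om)\|\le C_\om e^{n(\Lm-\alpha)},\qquad\|\Pi_{\om_n}\|=e^{o(n)}.
\end{equation}
The finite-dimensional Oseledets theorem, applied on $E$, gives
$$
\kappa_n(\om):=\min\{\|\cL^n_\om v\|:v\in E_\om,\ \|v\|=1\}=e^{n\Lm+o(n)}.
$$
We shall apply Lemma~\ref{ray} to quotients of $E$ by equivariant subspaces and, over $\theta^{-1}$, to the dual of $E$. In each case $\kappa_n(\om)\le\lm_\om^n\le\|\cL_\om^n\|$, and so
\begin{equation}\label{mean}
\int\log\lm\,dm=\Lm.
\end{equation}

\begin{lemma}\label{growth}
If $\Lm>0$, then
$$
\lim_{n\to\infty}\frac1n\log\int\cL^n_\om\one\,dx=\Lm,\qquad
\liminf_{n\to\infty}\frac1n\log\max_{Z\in\cZ_n(\om)}\|\Pi_\om\one_Z\|\le-\alpha.
$$
\end{lemma}

\begin{proof}
Choose $R$ and a set $\Om_0$ of positive measure on which $\|v\|\le R\|v\|_{L^1}$ for all $v\in E_\om$. If $\om_n\in\Om_0$, then by \eqref{gap}, for every interval $J$,
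$$
\kappa_n(\om)\|\Pi_\om\one_J\|\le R\Big(\int\cL^n_\om\one_J\,dx+C_\om e^{n(\Lm-\alpha)}\Big).
$$
If $J$ is an $n$--cylinder, the integral is at most $1$ by \eqref{key}. This gives the second claim. Taking $J$ with $\Pi_\om\one_J\ne0$ gives the first claim along $\Om_0$. It extends to all $n$, because $\int\cL_\om^n\one\,dx$ grows by a factor at most $A$ in one step, and the ratio of consecutive visiting times to $\Om_0$ tends to $1$.
\end{proof}

\subsection{Admissible Measures}
Elements of $\cB$ may be unbounded on every interval, and we need to evaluate them on singular measures. A finite atomless measure $\xi$ on $I$ is \emph{admissible}, with constant $C$, if $\int a\,d\xi\le C[a]$ for all atoms and every representation of $0$ sums to zero $\xi$--a.e. Summing representations pointwise then defines a bounded map $\cB\to L^1(\xi)$. By \eqref{boch}, this map commutes with multiplication by $BV$ functions.

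The measure $\cL_\om^*\xi$ is defined by $\int\phi\,d\cL^*_\om\xi=\int\cL_\om\phi\,d\xi$ for Borel $\phi\ge0$. A set is null for it exactly when $\xi$--a.e.\ point has no preimage in that set. Conformality means that $\cL^*_\om\nu_{\theta\om}=\lm_\om\nu_\om$.

\begin{lemma}\label{adm}
{\rm(a)} If $s>t$ and $\xi(J)\le C|J|^s$ for all intervals $J$, then $\xi$ is admissible, with a constant depending only on $C,s,t$.

{\rm(b)} A bounded functional on $\cB$ which is non-negative on atoms is given by an admissible measure.

{\rm(c)} If $\xi$ is admissible with constant $C$, then $\cL_\om^*\xi$ is admissible with constant $MC$. For $\phi\in\cB$, the pointwise formula for $\cL_\om\phi$ holds $\xi$--a.e.
\end{lemma}

\begin{proof}
(a) If $\int\rho=1$, then Lemma~\ref{reg}(b) gives
$$
\int\rho^t\,d\xi\le C+\int_1^\infty ty^{t-1}\,2C(e/y)^s\,dy<\infty.
$$
The same bound holds for translates of $\xi$. Hence, for an atom $a$, the function $y\mapsto\int a(x+y)\,d\xi(x)$ is a uniform limit of the corresponding functions for $a\one_{J^\delta}$. These are continuous, since $\xi$ is atomless. So if $\phi$ is the pointwise sum of a representation of $0$, then $y\mapsto\int\phi(x+y)\,d\xi(x)$ is continuous. By Fubini's theorem it vanishes for a.e.\ $y$, and therefore at $y=0$. Applying this to all restrictions of $\xi$, we get $\phi=0$ $\xi$--a.e.

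(b) Call the functional $\ell$. Since $0\le\ell(\one_J)\le\|\ell\||J|^t$, its values on intervals define an atomless measure $\xi$. We have $\ell(\phi)=\int\phi\,d\xi$ on $BV$ by \eqref{boch}, and on atoms by monotone convergence. If $\phi$ is the sum of a representation of $0$, then so is $\phi\one_J$. Thus $\int_J\phi\,d\xi=0$ for all intervals $J$.

(c) Outside a finite set, $\cL_\om a$ is a sum of at most $M$ atoms of weight at most $[a]$. This gives the constant, and shows that applying $\cL_\om$ termwise to a representation of $\phi$ gives one of $\cL_\om\phi$. If $\phi$ is the sum of a representation of $0$, it follows that $\cL_\om(\phi\one_\Delta)=0$ $\xi$--a.e.\ for each branch domain $\Delta$. That is, $\phi=0$ $\cL^*_\om\xi$--a.e.
\end{proof}

\section{The Existence of Conformal Measures and Eigenfunctions}

Throughout this section we assume that $\Lm>0$.

\begin{proposition}\label{conf}
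After extending the base, there is an admissible $t$--conformal measure $\nu$ of exponent $\Lm$ such that $\nu_\om$ vanishes on $F_\om$ and has norm one on $E_\om$.
\end{proposition}

\begin{proof}
Normalize the functionals $\phi\mapsto\int\cL_\om^n\phi\,dx$ to have norm one. By \eqref{gap} and Lemma~\ref{growth}, their compositions with $1-\Pi_\om$ tend to zero in norm. So they accumulate at a non-zero element of the finite-dimensional space $F_\om^\perp\cong E_\om^*$, and this element is non-negative on atoms. Such elements form closed cones preserved by the dual operators. Apply Lemma~\ref{ray} over $\theta^{-1}$, formula \eqref{mean}, and Lemma~\ref{adm}(b).
\end{proof}

Now let $\eta$ be a random measure with admissible fibers. Suppose that, for some set $\Om_0$ of positive measure,
\begin{equation}\label{eta}
\cL_\om^*\eta_{\theta\om}\ll\eta_\om,\qquad
\int\cL_\om^n\one\,d\eta_{\om_n}\ge e^{n\Lm-o(n)}\ \text{ along }\Om_0.
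\end{equation}
Put $\cN_\om:=\{\phi\in\cB:\phi=0\ \eta_\om\text{--a.e.}\}$. Then $\cL_\om\cN_\om\subset\cN_{\theta\om}$. Since $\cL_\om$ is injective on $E_\om$, ergodicity makes $\dim(E_\om\cap\cN_\om)$ constant. So the operators induce isomorphisms of the spaces
$$
\overline E_\om:=E_\om/(E_\om\cap\cN_\om),
$$
which we equip with the quotient norm.

\begin{proposition}\label{eig}
Assume \eqref{eta}. After extending the base, there are measurable $q_\om\in E_\om$, of norm one in $\overline E_\om$, and $\lm_\om>0$ such that
$$
q_\om\ge0\ \ \eta_\om\text{--a.e.},\qquad\cL_\om q_\om=\lm_\om q_{\theta\om}\ \ \eta_{\theta\om}\text{--a.e.},\qquad\int\log\lm\,dm=\Lm.
$$
\end{proposition}

\begin{proof}
Shrink $\Om_0$ so that the admissibility constants are bounded on it. Put $v_n:=\cL_\om^n\Pi_\om\one$. Since $\cL^n_\om\one\ge0$, formulas \eqref{gap} and \eqref{eta} give, along $\Om_0$,
$$
\int v_n^-\,d\eta_{\om_n}\le C_\om e^{n(\Lm-\alpha)},\qquad\int|v_n|\,d\eta_{\om_n}\ge e^{n\Lm-o(n)}.
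$$
Thus $\overline E\ne\{0\}$, and the function
$$
\beta(\om):=\min\Big\{\int v^-d\eta_\om:v\in\overline E_\om,\ \int|v|\,d\eta_\om=1\Big\}
$$
satisfies $\beta(\om_n)\to0$ along $\Om_0$. By Lemma~\ref{erg}(c), the cone of $\eta_\om$--a.e.\ non-negative elements of $\overline E_\om$ is non-zero on $\Om_0$. By invariance it is non-zero a.e. Apply Lemma~\ref{ray} and \eqref{mean}, and lift the vectors measurably to $E_\om$.
\end{proof}

Approximating $q_\om$ in $\cB$ by step functions, measurably and at a geometric rate, we may regard $q$ as a measurable function of $(\om,x)$.

\section{Expected Pressure}

\begin{lemma}\label{xi}
Let $\mu$ be ergodic with $\chi_\mu\ge0$ and $h_\mu>t\chi_\mu$. Then there is a random measure $\xi^\mu$, equivalent to $\mu$ and admissible with constant $1$, such that along some set of positive measure
$$
\int\cL_\om^n\one\,d\xi^\mu_{\om_n}\ge e^{n(h_\mu-t\chi_\mu)-o(n)}.
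$$
In particular, $h_\mu-t\chi_\mu\le\Lm$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pos}(c) with $s>t$. By Lemma~\ref{adm}(a), we may take $\xi^\mu:=\sum_lc_l\,\mu|_{K^l}$ with small $c_l>0$. Fix $K=K^l$ for which $\Om_0:=\{\om:\mu_\om(K_\om)>1/2\}$ has positive measure. We have
$$
\int_{K_{\om_n}}\cL_\om^n\one\,d\mu_{\om_n}\ge\int_{(T_\om^n)^{-1}K_{\om_n}}\frac{|(T_\om^n)'|^{-t}}{p^{(n)}}\,d\mu_\om.
$$
Along $\Om_0$, the domain of the last integral has measure greater than $1/2$. Birkhoff's theorem and Proposition~\ref{pos}(a) finish the proof.
\end{proof}

\begin{theorem}\label{vp}
For $0<t<1$ we have $\max\{\Lm(t),0\}=\max\{\EP(t),0\}$. If this number is positive, an equilibrium state exists.
\end{theorem}

\begin{proof}
By Lemma~\ref{xi}, it suffices to assume $\Lm>0$ and to find an ergodic $\mu$ with $\chi_\mu\ge0$ and $h_\mu-t\chi_\mu\ge\Lm$. We may work over an extension. Indeed, projecting to the original base preserves ergodicity and the exponent, and by concavity it does not decrease the fiber entropy.

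Take $\nu$ and $\lm$ from Proposition~\ref{conf}. Since $\int\cL^n_\om\one\,d\nu_{\om_n}=\lm^n_\om\nu_\om(I)$, Proposition~\ref{eig} applies to $\eta=\nu$. Rescale $q$ so that $\nu_\om(q_\om)=1$. Integrating the eigenfunction equation shows that its multiplier is now this same $\lm$. Hence $\mu:=q\nu$ is an invariant measure, and
\begin{equation}\label{p}
p=\frac{|T'|^{-t}\,q}{\lm\cdot q\circ T}\qquad\mu\text{--a.e.}
\end{equation}
The ratios $\mu_\om(Z_n(\om,x))/\nu_\om(Z_n(\om,x))$ form a non-negative martingale, so they are bounded for a.e.\ $x$. Also $\nu_\om(Z)\le\|\Pi_\om\one_Z\|$. Lemma~\ref{growth} and the Shannon--McMillan--Breiman theorem now give $h_\mu\ge\alpha$.

Invariant sets are measurable with respect to $T(\om,x)$, so almost every ergodic component of $\mu$ has the same conditional probabilities $p$. Choose such a component $\mu'$ with positive entropy. By Proposition~\ref{pos}, formula \eqref{p} and Lemma~\ref{erg}(a), we get $\chi_{\mu'}>0$ and $h_{\mu'}=\Lm+t\chi_{\mu'}$.
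\end{proof}

Together with Lemma~\ref{growth}, this proves Theorem~\ref{B}(1) and the existence part of Theorem~\ref{B}(2). It also shows that a positive value of $\EP(t)$ does not change when the base is extended.

\section{Finiteness and Mixing of Equilibrium States}\label{eqs}

Fix $0<t<b_T$, so that $\Lm=\EP(t)>0$. For an equilibrium state $\mu$ put
$$
\eta_\om^\mu:=\sum_{n\ge0}(2M)^{-n}(\cL_\om^n)^*\xi^\mu_{\om_n}.
$$
This measure is admissible with constant $2$, it satisfies \eqref{eta}, and $\mu\ll\eta^\mu$.

Let $S$ be a finite non-empty set of equilibrium states. Apply Proposition~\ref{eig} to $\eta:=\sum_{\mu\in S}\eta^\mu$, and put $Y:=\{q>0\}$. Each $\mu\in S$ is lifted to the extension by keeping its fibers. The lift need not be ergodic. However, the Birkhoff averages of $\log p$, $\log|T'|$ and $\log\lm$ still converge a.e.\ to $-h_\mu$, $\chi_\mu$ and $\Lm$.

Let $\cT_\om:=\bigcap_n(T_\om^n)^{-1}(\text{Borel sets})$ be the tail $\sigma$--algebra. By the reverse martingale theorem,
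\begin{equation}\label{mart}
(\cP_\om^n\phi)\circ T_\om^n\longrightarrow\mathbb E_{\mu_\om}(\phi\,|\,\cT_\om)\quad\text{a.e.\ and in }L^1(\mu_\om).
\end{equation}

\begin{lemma}\label{jensen}
Let $\mu\in S$. Then $Y$ is invariant mod $\mu$, formula \eqref{p} holds $\mu$--a.e.\ on $Y$, and $q\eta^\mu$ is equivalent to $\mu|_Y$. For every bounded Borel $\phi$,
\begin{equation}\label{conj}
\cL_\om^n(\phi q_\om)=\lm_\om^n\,q_{\om_n}\cP_\om^n\phi\qquad\eta^\mu_{\om_n}\text{--a.e.}
\end{equation}
Moreover, there is a set $\Om_0$ of positive measure such that $\mathbb E_{\mu_\om}(\phi|\cT_\om)=0$ on $Y_\om$ if and only if
\begin{equation}\label{crit}
\lm_\om^{-n}\int|\cL_\om^n(\phi q_\om)|\,d\eta^\mu_{\om_n}\longrightarrow0\quad\text{along }\Om_0.
\end{equation}
\end{lemma}

\begin{proof}
For $\eta_{\theta\om}$--a.e.\ $y$ we have $\lm_\om q_{\theta\om}(y)=\sum_{T_\om x=y}q_\om(x)|T_\om'(x)|^{-t}$, and all the terms are non-negative. So $Y\subset T^{-1}Y$ mod $\mu$, and $Y$ is invariant.

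On $T^{-1}Y$ let $\hat p$ denote the right-hand side of \eqref{p}. It sums to $1$ over the preimages of $\eta$--a.e.\ point of $Y$. In particular $\hat p\le1$, so Lemma~\ref{erg}(a) applies to $\log q$ on $Y$. We obtain
$$
\int_Y\log\frac{\hat p}p\,d\mu=\mu(Y)(h_\mu-t\chi_\mu-\Lm)=0.
$$
On the other hand,
$$
\int_Y\frac{\hat p}p\,d\mu=\int_Y\ \sum_{Tx=y,\ p(x)>0}\hat p(x)\,d\mu(y)\le\mu(Y).
$$
Since $\log z<z-1$ for $z\ne1$, we get $\hat p=p$ $\mu$--a.e.\ on $Y$. Both functions sum to $1$ over preimages, so they agree at \emph{all} preimages of $\mu$--a.e.\ point of $Y$.

By induction, $\cL_\om^n(\phi q_\om)=\lm_\om^nq_{\om_n}\phi_n$ holds $\eta_{\om_n}$--a.e., where $\phi_n$ is bounded and equals $\cP^n_\om\phi$ $\mu_{\om_n}$--a.e.\ on $Y_{\om_n}$. If $\phi$ is the indicator of a $\mu_\om$--null set, this gives $\int\cL_\om^n(\phi q_\om)\,d\xi^\mu_{\om_n}=0$ for all $n$. Hence $q\eta^\mu\ll\mu$. The equivalence and \eqref{conj} follow.

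Write $q_\om\eta^\mu_\om=w_\om\mu_\om$. By Egorov's theorem, there is a set $\Om_0$ of positive measure on which
$$
\int_{\{w_\om>L\}}w_\om\,d\mu_\om+\mu_\om(Y_\om\cap\{w_\om<1/L\})\longrightarrow0
$$
uniformly as $L\to\infty$. The functions $\cP^n_\om\phi$ are uniformly bounded. So by \eqref{conj}, condition \eqref{crit} is equivalent to $\int_{Y_{\om_n}}|\cP^n_\om\phi|\,d\mu_{\om_n}\to0$ along $\Om_0$. Now use \eqref{mart}.
\end{proof}

\begin{proposition}\label{fin}
There are at most $d=\dim E_\om$ equilibrium states. For each of them, the measure space $(\cT_\om,\mu_\om)$ has an atom for a.e.\ $\om$.
\end{proposition}

\begin{proof}
Let $\cN_\om^S$ consist of the elements of $\cB$ vanishing $\eta_\om^\mu$--a.e.\ for all $\mu\in S$, with $\cN_\om^\emptyset=\cB$. Let $d_S(\om)\le d$ be the codimension of $F_\om+\cN_\om^S$. It depends only on the point of the original base. We prove that $d_S\ge\#S$ by induction on $\#S$.

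Take $q$ and $Y$ for $S$, and put $S_1:=\{\mu\in S:\mu(Y)>0\}$. By Lemma~\ref{jensen}, $q_\om\in\cN_\om^{S\setminus S_1}$. Since $q_\om\notin\cN_\om^S$, the set $S_1$ is non-empty. For $\mu\in S_1$ the function $\mu_\om(Y_\om)$ is $\theta$--invariant, hence a positive constant. Consider
$$
\Phi:BV\longrightarrow\bigoplus_{\mu\in S_1}L^1(Y_\om,\cT_\om,\mu_\om),\qquad
\Phi\phi:=\big(\mathbb E_{\mu_\om}(\phi|\cT_\om)|_{Y_\om}\big)_{\mu\in S_1}.
$$
The measures $\mu_\om$, $\mu\in S_1$, are mutually singular, so $\Phi$ has dense range.

For every $\phi\in BV$ we have $\phi q_\om\in\cN_\om^{S\setminus S_1}$. If $\phi q_\om\in F_\om+\cN_\om^S$, then \eqref{crit} holds by \eqref{gap}, and so $\Phi\phi=0$. Therefore
$$
\#S_1\le\sum_{\mu\in S_1}\dim L^1(Y_\om,\cT_\om,\mu_\om)=\operatorname{rank}\Phi\le d_S(\om)-d_{S\setminus S_1}(\om).
$$
This completes the induction. For $S=\{\mu\}$ it shows that $Y_\om$ is a finite union of atoms of $\cT_\om$.
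\end{proof}

Call an invariant measure \emph{exact} if $\cT_\om$ is trivial mod $\mu_\om$ for a.e.\ $\om$. Exact measures are ergodic. Thus an exact equilibrium state remains one over every extension.

\begin{lemma}\label{period}
For every equilibrium state $\mu$ there are a finite extension $\hat\Om$ and an exact equilibrium state $(\mu_{\hat\om})$ over it such that $\mu_\om$ is the average of the $\mu_{\hat\om}$ above $\om$.
\end{lemma}

\begin{proof}
The tail $\sigma$--algebra of the skew product $(T,\mu)$ defines an invertible ergodic factor $\hat\Om$, which extends $\Om$. The limits \eqref{mart}, for indicators $\phi$ of rational intervals, generate this factor relative to $\Om$. They also generate almost every $\cT_\om$. So the fiber of $\hat\Om$ over $\om$ is the measure space $(\cT_\om,\mu_\om)$.

The conditional mass of a point of $\hat\Om$ in its fiber is an invariant function. It is therefore constant, and it is positive by Proposition~\ref{fin}. Hence each fiber consists of $k$ points of mass $1/k$. The conditional measures $\mu_{\hat\om}$ of $\mu$ over $\hat\Om$ are the normalized restrictions of $\mu_\om$ to the atoms of $\cT_\om$. They form an exact invariant measure with exponent $\chi_\mu$. Its entropy is $h_\mu$, since conditioning on $k$ sets changes $H_{\mu_\om}(\cZ_n(\om))$ by at most $\log k$.
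\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Only the decay of correlations remains. By Lemma~\ref{period} we may assume that $\mu$ is exact. Take $S=\{\mu\}$; then $\mu(Y)=1$. Shrink the set $\Om_0$ of Lemma~\ref{jensen} so that on it the norm of $\overline E_\om$ is bounded by a fixed multiple of the $L^1(\eta_\om)$ norm. Put
$$
W_\om:=\{v\in\overline E_\om:\lm_\om^{-n}\|\cL_\om^nv\|\to0\text{ along }\Om_0\}.
$$
This is an equivariant family of subspaces. Suppose it is non-zero. Lemma~\ref{ray} then gives multipliers $\hat\lm$ with $\hat\lm_\om^n/\lm_\om^n\to0$ along $\Om_0$. By \eqref{mean}, $\log(\hat\lm/\lm)$ has mean zero. This contradicts Lemma~\ref{erg}(b). So $W_\om=\{0\}$.

Suppose that $f\in\cB$ equals $\phi q_\om$ $\eta_\om$--a.e., with $\phi$ bounded. Apply \eqref{crit} to $\phi-\mu_\om(\phi)$ and use \eqref{gap}. We find that $\Pi_\om f-\mu_\om(\phi)q_\om$ lies in $W_\om$. Thus
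\begin{equation}\label{proj}
\Pi_\om f=\mu_\om(\phi)\,q_\om\ \text{ in }\overline E_\om,\qquad\text{and so}\qquad|\mu_\om(\phi)|\le\|\Pi_\om\|\,\|f\|.
\end{equation}

Now let $\phi,\psi\in BV$ with $\mu_\om(\phi)=0$. By \eqref{proj}, $\Pi_\om(\phi q_\om)\in\cN_\om$. By \eqref{conj}, the function
$$
f:=\lm_\om^{-n}\,\psi\cdot\cL_\om^n(1-\Pi_\om)(\phi q_\om)
$$
therefore equals $\psi(\cP_\om^n\phi)q_{\om_n}$ $\eta_{\om_n}$--a.e. Applying \eqref{proj} at $\om_n$, and then Lemma~\ref{BV} and \eqref{gap}, we obtain
$$
|\mu_\om(\phi\cdot\psi\circ T_\om^n)|\le\|\Pi_{\om_n}\|\,\|f\|\le C_\om e^{-n\alpha/2}\|\phi\|_{BV}\|\psi\|_{BV}.
$$
The best constant here depends only on the fiber measures and the maps, so the estimate descends from the auxiliary extension.
\end{proof}

\section{Invariant Versions of Conformal Measures}

In this section $T$ is covering and $0<t<b_T$. ``Conformal'' means $t$--conformal of exponent $\Lm=\EP(t)$. We need two remarks about a conformal measure $\nu$.

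First, $\lm_\om^n\nu_\om(U)=\int\cL_\om^n\one_U\,d\nu_{\om_n}$, and the integrand is positive exactly on $T_\om^nU$. Comparing $U$ with $I$, we see that $\nu_\om(U)>0$ for every open interval $U$ meeting $\cJ_\om^+$.

Second, if $X\subset\cJ$ satisfies $T^{-1}X=X$ and $\nu(X)>0$, then $\nu|_X$ is conformal with the same $\lm$. Its fibers are non-zero by ergodicity of $\theta$.

\begin{lemma}\label{ac}
If $\mu$ is an exact equilibrium state and $\nu$ is conformal, then $\mu\ll\nu$. If the maps $T_\om$ are onto up to finite sets, then also $\nu\ll\mu$.
\end{lemma}

\begin{proof}
Extend the base so that $\mu$ satisfies \eqref{p}, with a function $q$ which is positive $\mu$--a.e.\ and multipliers which we now call $\hat\lm$. Fix $\ep\in(0,1/4)$. Choose a small $\delta$, then divide $I$ into equal open \emph{grid intervals} shorter than $\delta$, and then choose a large $L$. We can arrange that, on a set $\Om_0$ of measure greater than $1-\ep$,
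$$
\gamma_\delta(\om)>1-\ep,\qquad\mu_\om\{1/L\le q_\om\le L\}>1-\ep,
$$
and $\nu_\om(B)\ge1/L$ for each grid interval $B$ with $\mu_\om(B)>0$. The last condition uses the first remark, as $\mu_\om(\cJ_\om^+)=1$.

Call $W$ an \emph{$n$--good interval} if $W=g(B)$, where $B$ is a grid interval with $\mu_{\om_n}(B)>0$, and $g$ is an inverse branch of $T_\om^n$ with distortion at most $44$ on $B$. These intervals are disjoint and cover $G_{n,\delta}(\om)$ mod $\mu_\om$.

By Lemma~\ref{erg}(b), for a.e.\ $\om\in\Om_0$ there are infinitely many $n$ with $\om_n\in\Om_0$ and $\lm_\om^n\le e\hat\lm^n_\om$. For such $n$ put
$$
G:=\{x\in G_{n,\delta}(\om):q_\om(x)\le L,\ q_{\om_n}(T_\om^nx)\ge1/L\}.
$$
Then $\mu_\om(G)>1-3\ep$. For every $n$--good $W=g(B)$,
$$
\mu_\om(W\cap G)\le L^2\hat\lm_\om^{-n}\sup_B|g'|^t,\qquad\nu_\om(W)\ge L^{-1}\lm_\om^{-n}\inf_B|g'|^t.
$$
Hence, for a compact set $X\subset I$ and $\zeta>0$,
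$$
\mu_\om(X)\le3\ep+\mu_\om\{x:|Z_n(\om,x)|\ge\zeta\}+44eL^3\,\nu_\om(B(X,\zeta)).
$$
Let $n\to\infty$ and then $\zeta\to0$. We see that the singular part of $\mu_\om$ has mass at most $3\ep$ on $\Om_0$. As $\ep$ is arbitrary, $\mu\ll\nu$.

Put $Y:=\{d\mu/d\nu>0\}$. This set is forward invariant mod $\nu$. Let $\beta(\om)$ be the minimum of $\nu_\om(B\setminus Y_\om)/\nu_\om(B)$ over the grid intervals with $\mu_\om(B)>0$. On the line, the Lebesgue density theorem holds for every finite measure and for arbitrary intervals shrinking to the point. Along $\Om_0$, the $n$--good intervals cover $\mu_\om$--measure at least $3/4$. So there are $n$--good intervals $W_n$ with $\nu_\om(W_n\setminus Y_\om)/\nu_\om(W_n)\to0$ along $\Om_0$.

Bounded distortion gives $\beta(\om_n)\to0$ along $\Om_0$, so $\beta=0$ on $\Om_0$ by Lemma~\ref{erg}(c). Thus, for $\om\in\Om_0$, the set $Y_\om$ contains mod $\nu_\om$ an interval meeting $\cJ^+_\om$. If the maps are onto, covering shows that $Y_{\om_n}$ has full $\nu_{\om_n}$--measure for all large $n$. Hence $\nu\ll\mu$.
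\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose there are two equilibrium states, or one with $k>1$ in Lemma~\ref{period}. Take an ergodic component of the relative product of the corresponding finite extensions, off the diagonal in the second case. Over it there are two distinct exact equilibrium states $\mu^1,\mu^2$. Extend further to obtain a conformal $\nu$. Choose $X=T^{-1}X\subset\cJ$ with $\mu^1(X)=1$ and $\mu^2(X)=0$. By Lemma~\ref{ac}, $\nu(X)>0$, and then $\mu^2\ll\nu|_X$. This is a contradiction. So there is one equilibrium state $\mu$, and it is exact.

Let $\nu$ be conformal over any extension, and let $Y=\{d\mu/d\nu>0\}$. The set of points of $\cJ$ whose orbits do not eventually stay in $Y$ is invariant and $\mu$--null. By the second remark and Lemma~\ref{ac}, it is $\nu$--null. So the sets $T^{-n}Y$ increase to a set of full $\nu$--measure. It follows that $\nu_\om(B)=0$ if and only if $\mu_{\om_n}(T_\om^nB)=0$ for all $n$.

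Consequently any two conformal measures $\nu,\hat\nu$ are equivalent. The density $w=d\hat\nu/d\nu$ satisfies
$$
\lm_\om\,w_{\theta\om}\circ T_\om=\hat\lm_\om w_\om.
$$
So $w_\om$ is tail measurable, and by exactness it is constant on $Y_\om$. By the same identity it is constant on each $(T^{-n}Y)_\om$, hence $\nu_\om$--a.e. This proves uniqueness.

Apply uniqueness to the two lifts of the measure of Proposition~\ref{conf} to the ergodic components of the relative square of its base over $\Om$. Both lifts have norm one on $E_\om$, so they coincide. Thus that measure is defined over $\Om$ itself.

Finally, suppose the maps are onto. After normalizing the fibers to probabilities, the multiplier becomes $\int\cL_\om\one\,d\nu_{\theta\om}\ge A^{-t}$. By Lemma~\ref{erg}(a), the exponent is unchanged. Lemma~\ref{ac} gives the remaining assertions.
\end{proof}

\section{Bowen's Formula}

We first turn the bound on the operators into a bound on covers.

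\begin{lemma}\label{cover}
Let $b_T<t<1$ and $\ep>0$. There is $\ell\ge1$ such that for a.e.\ $\om$ there are finite families $\cQ_k$ of disjoint open intervals, with $\cQ_0=\{I\}$, having the following properties.
\begin{enumerate}
\item[(a)] Each $Q\in\cQ_k$ lies in a $k\ell$--cylinder, and $\rho_Q:=(T_\om^{k\ell})_*\one_Q$ is regular.
\item[(b)] $\cQ_{k+1}$ is obtained by cutting the part of each $Q\in\cQ_k$ on which $T_\om^{(k+1)\ell}$ is defined into at most $3M^\ell$ intervals, the children of $Q$.
\item[(c)] $\Sigma_k:=\sum_{Q\in\cQ_k}|Q|^t\le C_\om e^{\ep k\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{vp}, $\Lm(t)\le0$. So $\int\cL^n_\om\one\,dx\le C_\om e^{\ep n/4}$. Choose $\ell$ with $8<e^{\ep\ell/4}$. Then choose $\delta>0$ so that $\Om_1:=\{\om:\delta_\ell(\om)<\delta\}$ satisfies $m(\Om_1)\,\ell\log M<\ep/4$.

We cut each density $\rho_Q$, $Q\in\cQ_k$, and pull the pieces back to obtain the children of $Q$. The length of a child is the integral of the corresponding piece. If $\om_{k\ell}\in\Om_1$, use the first part of Lemma~\ref{cut}. Then $\Sigma_{k+1}\le M^\ell\Sigma_k$.

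If $\om_{k\ell}\notin\Om_1$, first split the domain $J$ of $\rho_Q$ into $J^\delta$ and two intervals of length at most $\delta$. Then apply Lemma~\ref{cut} to each part. The two short intervals give at most $8$ children. The interval $J^\delta$, if non-empty, gives at most $M^\ell$ children $Q'$. By Lemma~\ref{reg}(c), each of these satisfies
$$
|Q'|^t\le\sup_{J^\delta}\rho_Q^t\le e\delta^{-3}\int\rho_Q^t\,dx.
$$
Since $\sum_{Q\in\cQ_k}\rho_Q^t=\cL_\om^{k\ell}\one$ a.e., we get $\Sigma_{k+1}\le8\Sigma_k+C_\om e^{\ep k\ell/4}$.

Let $n_k:=\#\{j<k\ell:\om_j\in\Om_1\}$. The two recursions give
$$
\Sigma_k\le C_\om(k+1)\,e^{\ep k\ell/4}\,8^kM^{\ell n_k}.
$$
By Birkhoff's theorem, $M^{\ell n_k}\le C_\om e^{\ep k\ell/4}$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1) and (2)]
Let $\mu$ be ergodic with $h_\mu>0$. Then $\mu_\om(\cJ_\om^+)=1$. By Proposition~\ref{pos}(c), every set of positive $\mu_\om$--measure has dimension at least $h_\mu/\chi_\mu$. So \eqref{b} gives $\HD(\cJ_\om^+)\ge b_T$.

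For the upper bounds we may assume $b_T<1$. Fix $b_T<t<s<1$ and $c>0$, and apply Lemma~\ref{cover} with $\ep<c(s-t)$. For $Q\in\cQ_k$ put
$$
Q^*:=\{x\in Q:|(T_\om^{k\ell})'(x)|\ge e^{ck\ell}\}.
$$
On the image of $Q^*$ we have $\rho_Q\le e^{-ck\ell}$. By Lemma~\ref{reg}(a), $\rho_Q\le e^{1-ck\ell}$ on the convex hull of this image. So $\operatorname{diam}Q^*\le e^{1-ck\ell}$, and
$$
\sum_k\sum_{Q\in\cQ_k}(\operatorname{diam}Q^*)^s\le\sum_ke^{(1-ck\ell)(s-t)}\,\Sigma_k<\infty.
$$
By (M3), every point with upper exponent greater than $c$ lies in infinitely many sets $Q^*$, apart from countably many cut points. These points therefore form a set of dimension at most $s$. Letting $c\downarrow0$ and $s\downarrow b_T$ through sequences proves (1).

Now let $T$ be exponentially shrinking at rate $c$. Apply Lemma~\ref{cover} with arbitrary $t\in(b_T,1)$ and $\ep>0$. Given a small $\zeta>0$, call $Q\in\bigcup_k\cQ_k$ \emph{long} if $|Q|>\zeta$. A long $Q\in\cQ_k$ has $k\ell\le c^{-1}\log(C_\om/\zeta)$. By (c), there are at most $C_\om\zeta^{-t-\ep/c}$ long intervals. Each point of $\cJ_\om$ is either an endpoint of a child of a long interval, or lies in such a child of length at most $\zeta$. Hence the upper box dimension of $\cJ_\om$ is at most $t+\ep/c$. Together with (1), this gives the equalities in (2).

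If the escape rate is at least $c>0$, Theorem~\ref{B}(1) gives $0<\EP(t)\le(1-t)\log A-c$ for $0<t<b_T$. So $b_T<1$.
\end{proof}

It remains to construct a measure of full dimension.

\begin{proposition}\label{full}
Let $\mu_j$ be ergodic measures with $\inf_jh_{\mu_j}>0$ and $h_{\mu_j}/\chi_{\mu_j}\to b_T$. Then there is an ergodic $\mu$ with $h_\mu=b_T\chi_\mu>0$.
\end{proposition}

\begin{proof}
We may assume that $\chi_{\mu_j}\to\chi_*>0$, so that $h_{\mu_j}\to b_T\chi_*>0$.

\emph{The limit measure.} Number the branch domains $\Delta_{\om,i}$ from left to right. To a point $\tilde x$ of the natural extension attach the sequence $(x_n,D_n,i_n)_{n\in\mathbb Z}$, where $D_n=D(\tilde T^n\tilde x)$ and $x_n\in\Delta_{\om_n,i_n}$. Allowing $x_n\in[0,1]$ and degenerate intervals, these sequences lie in a compact metric space. So $\mu_j$ defines a random measure $\hat\mu_j$ on this space, invariant under the product of $\theta$ and the shift. Pass to a narrow limit $\hat\mu$.

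The following conditions are closed on each fiber, so they hold $\hat\mu$--a.e. We have $x_n\in D_n$. Each word $i_n\dots i_{n+k-1}$ is the itinerary of a cylinder whose closure contains $x_n$. The continuous extension of branch $i_n$ maps $x_n$ to $x_{n+1}$, and maps $D_n\cap\overline\Delta_{\om_n,i_n}$ onto $D_{n+1}$.

Thus $r_n:=\dist(x_n,\partial D_n)$ satisfies the inequality in \eqref{D}. The set $R:=\{r_0>0\}$ is invariant mod $\hat\mu$. By Lemma~\ref{erg}(a), on $R$ we have
\begin{equation}\label{slow}
\dist(x_n,\partial\Delta_{\om_n,i_n})\ge r_{n+1}/A=e^{-o(n)}.
\end{equation}
Put $\beta:=\hat\mu(R)$. If $\beta>0$, the normalized restriction of $\hat\mu$ to $R$ projects to an invariant measure $\mu$ on $\cJ$.

\emph{Entropy.} Since $D_0$ is determined by $\om$ and the past itinerary,
$$
kh_{\mu_j}\le H_{\hat\mu_j}(i_0,\dots,i_{k-1}\,|\,\om,D_0).
$$
This conditional entropy is upper semicontinuous in the measure. Indeed, it is the infimum of the integrals of $-\log\pi_{i_0\dots i_{k-1}}(\om,D_0)$ over all probability vectors $\pi$ which are measurable in $\om$, continuous in $D_0$, and bounded away from zero.

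Outside $R$, the point $x_0$ is an endpoint of $D_0$, which leaves at most four possible words. Conditioning on $R$ costs at most $\log2$. Hence
$$
kb_T\chi_*\le\log8+\beta\int H_{\mu_\om}(\cZ_k(\om))\,dm,
$$
the last term being absent if $\beta=0$. Letting $k\to\infty$, we get $\beta>0$ and $\beta h_\mu\ge b_T\chi_*$.

\emph{Exponent.} For an interval $D$ with endpoints $a<b$ put $\varrho_D(x):=\frac1{x-a}+\frac1{b-x}$. A diffeomorphism with $S\sigma\le0$ does not contract cross-ratios \cite[Chapter~IV]{MS}, so $|\sigma'|\,\varrho_{\sigma D}\circ\sigma\ge\varrho_D$. For $\tau$ as in (M2), Jensen's inequality gives
$$
|\tau'(x)|\,\varrho_{\tau D}(\tau x)\ge\frac{e^{-A(x-a)}}{x-a}+\frac{e^{-A(b-x)}}{b-x}\ge\varrho_D(x)\,e^{-2A/\varrho_D(x)}.
$$
Shrinking $D$ increases $\varrho_D$, and $1/\varrho_{D_0}(x_0)\le r_0$. So on the relatively open set $\{r_1>0\}$, the fiberwise continuous function
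$$
\Theta:=\log|T_\om'(x_0)|+\log\varrho_{D_1}(x_1)-\log\varrho_{D_0}(x_0)+2Ar_0
$$
is non-negative. Extended by zero, it is lower semicontinuous. By Lemma~\ref{erg}(a),
$$
\int\Theta\,d\hat\mu_j=\chi_{\mu_j}+2A\int r_0\,d\hat\mu_j,\qquad
\int\Theta\,d\hat\mu=\beta\chi_\mu+2A\int r_0\,d\hat\mu.
$$
Since $r_0$ is continuous, $\beta\chi_\mu\le\chi_*$. We conclude that $h_\mu\ge b_T\chi_\mu$ and $h_\mu>0$.

\emph{Ergodic components.} The interiors of the sets $\cJ_\om$ form an open random set. It is null for each $\mu_j$ by Proposition~\ref{pos}(a), and hence for $\mu$.

Suppose that a set of ergodic components of positive measure has negative exponent. For each such component and small $\delta$, the function
$$
\phi(\om,x):=\log\max\Big\{\delta,\sup_{B(x,\delta)\cap Z_1(\om,x)}|T_\om'|\Big\}
$$
has negative integral. Take a typical $x_0$ and a sufficiently short interval $U$ around it. By \eqref{slow} and induction, $T_\om^nU$ has length at most $|U|\exp\sum_{j<n}\phi(\om_j,x_j)$ and lies in $B(x_n,\delta)\cap\Delta_{\om_n,i_n}$ for all $n$. So $x_0$ is interior to $\cJ_\om$, a contradiction.

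Thus almost every component has $\chi\ge0$, and therefore $h\le b_T\chi$ by \eqref{b}. Since $h_\mu\ge b_T\chi_\mu$, equality holds for almost every component. Since $h_\mu>0$, some of these have positive entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(3)]
If $h_\mu=b_T\chi_\mu>0$, then $\EP(t)\ge(b_T-t)\chi_\mu$. The fibers of $\mu$ have dimension $b_T$ by Proposition~\ref{pos}(c) and part (1).

Conversely, suppose that $\EP(t)\ge c(b_T-t)$ for some $c>0$ and all $t<b_T$ close to $b_T$. An equilibrium state $\mu$ for such a $t$ satisfies
$$
c(b_T-t)\le h_\mu-t\chi_\mu\le(b_T-t)\chi_\mu.
$$
So $\chi_\mu\ge c$ and $t<h_\mu/\chi_\mu\le b_T$. Let $t\uparrow b_T$ and apply Proposition~\ref{full}.

Finally, let $T$ be exponentially shrinking at rate $c$. By Proposition~\ref{pos}(b), every ergodic measure of positive entropy has $\chi_\mu\ge c$. Proposition~\ref{full} then applies to any maximizing sequence in \eqref{b}.
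\end{proof}

\end{document}
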